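\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\map}[1]{\mathscr{#1}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Separability thresholds in quantum channel detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A channel is detected to lie outside a given class when its fidelity with a target gate exceeds the threshold of that class. Macchiavello and Rossi showed, by a numerical two-qutrit example, that the threshold $\alpha^2$ for separable random unitaries can be smaller than the one for separable maps. We determine how far apart such thresholds can be. In every dimension they are at most $\alpha$ for separable maps, $(4\alpha)^{4/3}$ for PPT, separable and LOCC channels, and $(2\alpha)^{8/5}$ for local channels, and all three exponents are optimal. We then construct, in every local dimension $d\ge3$, gates with $\alpha<1/d$. This disproves the conjecture that the distance from product unitaries is largest at the value attained by the swap and other dual-unitary gates. It also shows that LOCC channels can outperform separable random unitaries exactly when $d\ge3$.
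\end{abstract}

\maketitle

\section{Introduction}

To certify that a device acts nonlocally, it is enough to show that it reproduces a target gate $U$ better than any device of a suitable free class. This is the basis of the detection method of Macchiavello and Rossi \cite{MR}, and of more recent witnesses for circuit architectures \cite{MG}. The noise that such a test tolerates is fixed by the best fidelity available in the free class, which we call its threshold. In Ref.~\cite{MR} the threshold is $\alpha_{SRU}^2$ for separable random unitaries (SRUs), and $\alpha_S^2$ for separable maps that need not preserve the trace. The two were shown to agree for qubits, and were found numerically to differ for a two-qutrit gate $Z_3$.

Two results have since been obtained or proposed on these coefficients. Harrow and Montanaro \cite{HM} proved $\alpha_{SRU}\ge2\alpha_S^2-1$, which is informative when $\alpha_S^2>1/2$. Brahmachari \emph{et al.} \cite{BRRL} conjectured, in the language of distances, that $\alpha_{SRU}\ge1/d$ for all gates on two $d$-dimensional systems, with equality for dual-unitary gates. The statement on dual unitaries is now established when $d$ is a prime power \cite{SBZ}. To our knowledge the inequality has remained open for every $d\ge3$. Here we find the optimal power laws relating $\alpha_{SRU}$ to the other thresholds, including those of trace preserving classes, and we disprove the conjectured inequality for every $d\ge3$.

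Sec.~\ref{idea} sets up the problem and solves the case of $Z_3$, whose gap turns out to vanish for trace preserving maps. Secs.~\ref{sep}, \ref{ppt} and \ref{lo} treat separable maps, PPT channels and local channels. The gates with $\alpha_{SRU}<1/d$ are constructed in Sec.~\ref{sru}, and Sec.~\ref{conc} collects the consequences.

\section{Main idea and the gate $Z_3$}
\label{idea}

Let A and B be systems of dimension $d$, maximally entangled with references C and D. We write $\ket O$ for the vector obtained by applying an operator $O$ on AB to this state. Then $\langle O|O'\rangle=\tau(O^\dagger O')$, where $\tau$ is the trace divided by the dimension. A map $\map M$ with Kraus operators $K_i$ has Choi state $C_{\map M}=\sum_i\ket{K_i}\bra{K_i}$. The threshold of a class $\mathcal C$ is
\begin{equation}
F_{\mathcal C}=\sup_{\map M\in\mathcal C}\bra U C_{\map M}\ket U ,
\end{equation}
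and the corresponding witness is $F_{\mathcal C}\Id-\ket U\bra U$.

The word channel will always imply trace preservation. We consider mixtures of product unitaries (SRU), mixtures of product channels (LO), local operations with classical communication (LOCC), channels with product Kraus operators (SEP), and channels whose Choi state has positive partial transpose across AC$|$BD (PPT) \cite{Rains}. Each class is contained in the next.

All thresholds will be controlled through the bilinear form
\begin{equation}
\Omega(A,B)=\tau[U^\dagger(A\otimes B)] .
\end{equation}
As in Ref.~\cite{MR}, $F_{SRU}=\alpha^2$, where $\alpha\equiv\alpha_{SRU}$ is the maximum of $|\Omega|$ over unitaries. Every contraction is a mixture of unitaries, so $|\Omega(A,B)|\le\alpha\|A\|\|B\|$ in operator norm. The coefficient $\alpha_S$ is the maximum of $|\Omega|$ under $\tau(A^\dagger A)=\tau(B^\dagger B)=1$, that is, the largest Schmidt coefficient of $\ket U$ across AC$|$BD.

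Our starting point is a weighted version of the usual bound on the overlap of a PPT state with a pure state \cite{Rains}. If a vector $\ket\psi$ and operators $\omega,\omega'\ge0$ satisfy
\begin{equation}\label{hyp}
|\langle\psi|A\otimes B\rangle|^2\le\tau(\omega A^\dagger A)\,\tau(\omega'B^\dagger B)\quad\text{for all }A,B,
\end{equation}
then every PPT channel obeys
\begin{equation}\label{key}
\bra\psi C_{\map M}\ket\psi\le\tau(\omega)\,\tau(\omega').
\end{equation}
To see this we may assume $\omega,\omega'>0$, by continuity. Let $D=\omega^T\otimes\omega'^T$ act on the references CD. Condition \eqref{hyp} says that all Schmidt coefficients of $\ket\phi=D^{-1/2}\ket\psi$ are at most one, so the partial transpose of $\ket\phi\bra\phi$ is at most $\Id$. The operator $C'=D^{1/2}C_{\map M}D^{1/2}$ has positive partial transpose. Hence $\bra\psi C_{\map M}\ket\psi=\bra\phi C'\ket\phi\le\Tr C'$. Trace preservation makes $C_{\map M}$ maximally mixed on CD, so $\Tr C'=\tau(\omega)\tau(\omega')$.

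Taking $\psi=U$ and $\omega=\omega'=\alpha_S\Id$ gives the chain
\begin{equation}\label{chain}
\alpha^2\le F_{LO}\le F_{LOCC}\le F_{SEP}\le F_{PPT}\le\alpha_S^2 .
\end{equation}
For two qubits it collapses, because $\alpha=\alpha_S$ \cite{MR}.

As a first example, take $Z_3=\mathrm{diag}(1,\dots,1,-1)$ on two qutrits. If $a_i$ and $b_i$ are the diagonal entries of $A$ and $B$, then
\begin{equation}
9\,\Omega(A,B)=(a_1+a_2,\;a_3)\begin{pmatrix}1&1\\1&-1\end{pmatrix}\begin{pmatrix}b_1+b_2\\ b_3\end{pmatrix}.
\end{equation}
The matrix has norm $\sqrt2$, and $|a_1+a_2|^2+|a_3|^2\le\Tr[EA^\dagger A]$ with $E=\mathrm{diag}(2,2,1)$. Thus \eqref{hyp} holds with $\omega=\omega'=\sqrt2E/3$, and $F_{PPT}\le50/81$. Conversely, take $A=\mathrm{diag}(1,1,e^{i\theta})$ with $\cos\theta=3/4$. The best diagonal unitary $B$ gives $9|\Omega|=2|2+e^{i\theta}|+|2-e^{i\theta}|=5\sqrt2$. Therefore
\begin{equation}\label{Z3}
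\alpha=\frac{5\sqrt2}{9},\qquad F_{SRU}=F_{PPT}=\frac{50}{81}.
\end{equation}
This confirms the numerical value $\alpha\approx0.786$ of Ref.~\cite{MR}. It also lowers the fidelity needed to exclude separable channels from $\alpha_S^2\approx0.729$ to the optimal value $50/81\approx0.617$. The gap for $Z_3$ is thus due entirely to maps that do not preserve the trace.

For general gates, the weights will be supplied by the noncommutative Grothendieck inequality in Haagerup's form \cite{Haagerup,Pisier}. Applied to $\Omega$, it provides operators $\mu_1,\mu_2,\nu_1,\nu_2\ge0$ with $\tau(\mu_i)=\tau(\nu_i)=1$ such that, for all $A$ and $B$,
\begin{equation}\label{GT}
|\Omega(A,B)|^2\le\alpha^2\,[\tau(\mu_1A^\dagger A)+\tau(\mu_2AA^\dagger)]\,[\tau(\nu_1B^\dagger B)+\tau(\nu_2BB^\dagger)] .
\end{equation}
This inequality has been used before to approximate such maxima over unitaries \cite{NRV} and to compare norms of covariant channels \cite{BBLM}. The terms with $AA^\dagger$ and $BB^\dagger$ are not controlled by trace preservation, and we will remove them by interpolation.

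\section{Separable maps}
\label{sep}

We first show that every gate satisfies
\begin{equation}\label{quad}
\alpha_S^2\le\alpha\le\alpha_S .
\end{equation}
The right inequality is part of \eqref{chain}. The left one follows from the standard Riesz--Thorin argument. Let $A=V|A|$ and $B=V'|B|$ be invertible, with $\tau(A^\dagger A)=\tau(B^\dagger B)=1$, and set $g(z)=\Omega(V|A|^z,V'|B|^z)$. On $\re z=0$ both arguments are unitary, so $|g|\le\alpha$. On $\re z=2$ we have $|g|\le\tau(|A|^2)\tau(|B|^2)=1$. The three-lines theorem gives $|g(1)|\le\sqrt\alpha$, and invertible operators are dense. The same proof works for any number of parties, the setting of Ref.~\cite{HM}.

To show that this bound and the later ones are optimal, we use a construction that turns partial isometries into gates. Let $W$ be a partial isometry on $\mathbb C^k\otimes\mathbb C^k$, and define $\alpha(W)$ and $\alpha_S(W)$ by putting $W$ in place of $U$. Choose a partial isometry $W'$ from the kernel of $W$ onto the orthogonal complement of its range. Give each party an extra system of dimension $n$, let $S_n$ swap these two systems, and define the unitary
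\begin{equation}\label{compl}
U_n=W\otimes\Id+W'\otimes S_n .
\end{equation}
The first term has the same coefficients $\alpha$ and $\alpha_S$ as $W$, since the normalized partial trace contracts both relevant norms. The Schmidt coefficients of $\ket{W'\otimes S_n}$ are at most $1/n$, and $\tau(S_n)=1/n$. Hence, for every channel $\map M$ on $\mathbb C^k\otimes\mathbb C^k$, as $n\to\infty$,
\begin{equation}\label{limits}
\alpha(U_n)\to\alpha(W),\qquad\alpha_S(U_n)\to\alpha_S(W),\qquad
\bra{U_n}C_{\map M\otimes\map I}\ket{U_n}\to\bra WC_{\map M}\ket W ,
\end{equation}
where $\map I$ is the identity channel on the extra systems.

Now take $W=\Pi\otimes\Pi$, where $\Pi$ is a projector with $\tau(\Pi)=x$. Then $\alpha(W)=x^2$ and $\alpha_S(W)=x$. The left inequality in \eqref{quad} is therefore approached at every rational value of $\alpha_S$ in $(0,1]$.

In a fixed dimension, the largest gap has order $\sqrt d$:
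\begin{equation}\label{ratio}
\frac{\lfloor\sqrt d\rfloor}{3}\le\max_U\frac{\alpha_S}{\alpha}\le\sqrt{2d}.
\end{equation}
For the upper bound, write $U=\sum_{i=1}^{d^2}A_i\otimes B_i$ with $\tau(B_i^\dagger B_j)=\delta_{ij}$. Unitarity gives $\sum_iA_i^\dagger A_i=\sum_iA_iA_i^\dagger=\Id$, and completeness gives $\sum_iB_i^\dagger B_i=\sum_iB_iB_i^\dagger=d^2\Id$. Since $\sum_i\Omega(A_i,B_i)=1$, Eq.~\eqref{GT} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{floor}
\alpha\ge\frac1{2d}.
\end{equation}
By \eqref{quad}, $\alpha_S/\alpha\le\alpha^{-1/2}\le\sqrt{2d}$.

For the lower bound, let $\Pi$ have rank $r=\lfloor\sqrt d\rfloor$. Let $U$ act as the identity on the range of $\Pi\otimes\Pi$ and as the swap on its complement. Then
\begin{equation}
d^2\,\Omega(A,B)=\Tr[AB]-\Tr[\Pi A\Pi B]+\Tr[\Pi A]\Tr[\Pi B].
\end{equation}
It follows that $\alpha\le(d+r+r^2)/d^2\le3/d$, while $A=B=\sqrt{d/r}\,\Pi$ gives $\alpha_S\ge r/d$.

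\section{PPT channels}
\label{ppt}

Trace preservation improves the exponent. We will prove that every gate satisfies
\begin{equation}\label{main}
F_{PPT}\le(4\alpha)^{4/3},
\end{equation}
and that $4/3$ cannot be increased, even for LOCC channels with one-way communication.

We need one fact valid for all channels. If $\sum_iK_i^\dagger K_i=\Id$, then for any operator $O$
\begin{equation}\label{L1}
\sum_i|\tau(OK_i)|^2\le\tau(|O|)^2 .
\end{equation}
Indeed, factor $O=O_1O_2$ with $\tau(O_1^\dagger O_1)=\tau(O_2^\dagger O_2)=\tau(|O|)$. Then $|\tau(OK_i)|^2\le\tau(O_2^\dagger O_2)\,\tau(O_1^\dagger K_i^\dagger K_iO_1)$, and we sum over $i$.

Let $K_i$ be the Kraus operators of a PPT channel. With the weights of \eqref{GT}, put $\rho=\Id+\mu_2$ and $\rho'=\Id+\nu_2$. Consider the vector-valued function with components
\begin{equation}
g_i(z)=\tau[U^\dagger(\rho^z\otimes\rho'^z)K_i].
\end{equation}
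It is entire and bounded on vertical strips, and $\|g(0)\|^2$ is the fidelity to be estimated. On the line $\re z=1$, Eq.~\eqref{L1} gives $\|g(z)\|\le\tau(\rho)\tau(\rho')=4$.

On the line $\re z=-1/2$, the operator $A'=\rho^zA$ satisfies
\begin{equation}
A'^\dagger A'\le A^\dagger A,\qquad
\tau(\mu_2A'A'^\dagger)=\tau(A^\dagger\mu_2\rho^{-1}A)\le\tau(A^\dagger A),
\end{equation}
and similarly for $B$. By \eqref{GT}, the vector $\ket\psi$ defined by $\langle\psi|A\otimes B\rangle=\Omega(\rho^zA,\rho'^zB)$ therefore obeys \eqref{hyp} with $\omega=\alpha(\Id+\mu_1)$ and $\omega'=\alpha(\Id+\nu_1)$. Since $\|g(z)\|^2=\bra\psi C_{\map M}\ket\psi$, Eq.~\eqref{key} gives $\|g(z)\|\le2\alpha$. The three-lines theorem now yields $\|g(0)\|\le(2\alpha)^{2/3}4^{1/3}=(4\alpha)^{2/3}$, which is \eqref{main}.

For optimality, choose unitaries $V_1,\dots,V_k$ on $\mathbb C^k$ with $\tau(V_i^\dagger V_j)=\delta_{ij}$, for instance the powers of the clock matrix. Let
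\begin{equation}\label{Wlocc}
W=\frac1{\sqrt k}\sum_{j=1}^kV_j\otimes\ket1\bra j .
\end{equation}
This is a partial isometry, since $WW^\dagger=\Id\otimes\ket1\bra1$. We have
\begin{equation}
\tau[W^\dagger(A\otimes B)]=k^{-3/2}\sum_j\tau(V_j^\dagger A)\bra1B\ket j ,
\end{equation}
so $\alpha(W)=k^{-3/2}$ by the Cauchy--Schwarz and Bessel inequalities. Suppose that B is measured and reset to $\ket1$, and that $V_j$ is applied to A when the outcome is $j$. Each of the $k$ Kraus operators $V_j\otimes\ket1\bra j$ has overlap $k^{-3/2}$ with $W$. The fidelity is thus $k^{-2}=\alpha(W)^{4/3}$. By \eqref{limits}, and because $k$ is arbitrary, no bound $F_{LOCC}\le c\,\alpha^p$ with $p>4/3$ and a universal constant $c$ can hold.

\section{Local channels}
\label{lo}

Without communication the optimal exponent changes once more, and we have
\begin{equation}\label{local}
F_{LO}\le(2\alpha)^{8/5}.
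\end{equation}
Here we use the little noncommutative Grothendieck inequality \cite{Haagerup,Pisier}. It states that a linear map $T$ from matrices to a Hilbert space, with $\|T(A)\|\le c\|A\|$, satisfies
\begin{equation}\label{little}
\sum_i\|T(A_i)\|^2\le c^2\Big(\Big\|\sum_iA_i^\dagger A_i\Big\|+\Big\|\sum_iA_iA_i^\dagger\Big\|\Big).
\end{equation}

By linearity it suffices to treat a product channel, with Kraus operators $A_i\otimes B_j$. Put $\rho=\Id+\sum_iA_iA_i^\dagger$ and $\rho'=\Id+\sum_jB_jB_j^\dagger$, so that $\tau(\rho)=\tau(\rho')=2$. Define
\begin{equation}
g_{ij}(z,w)=\Omega(\rho^zA_i,\rho'^wB_j).
\end{equation}
Let $N(x,y)$ be the supremum of the Euclidean norm of $g$ over $\re z=x$, $\re w=y$. By the three-lines theorem $\log N$ is convex, and \eqref{L1} gives $N(1,1)\le4$.

If $\re w=0$, then $\sum_jc_j\rho'^wB_j$ is a contraction for every unit vector $c$. The map $T(A)=(\Omega(A,\rho'^wB_j))_j$ thus has norm at most $\alpha$. If moreover $\re z=-1/2$, both operator norms in \eqref{little} are at most one for the family $\rho^zA_i$. Hence $N(-1/2,0)\le\sqrt2\alpha$, and by symmetry $N(0,-1/2)\le\sqrt2\alpha$. The origin is the convex combination of these two points and $(1,1)$ with weights $2/5$, $2/5$ and $1/5$. We obtain $N(0,0)\le(\sqrt2\alpha)^{4/5}4^{1/5}=(2\alpha)^{4/5}$, which is \eqref{local}.

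The exponent is attained by the partial isometry
\begin{equation}\label{Wlo}
W=\frac1{\sqrt k}\sum_{j=1}^k\ket{11}\bra{jj}.
\end{equation}
Here $\tau[W^\dagger(A\otimes B)]=k^{-5/2}\sum_j\bra1A\ket j\bra1B\ket j$, so $\alpha(W)=k^{-5/2}$. Resetting both systems to $\ket1$ gives fidelity $k\cdot k^{-5}=\alpha(W)^{8/5}$, and \eqref{limits} transfers this to gates.

The three families of examples also show that three steps of the chain \eqref{chain} can be arbitrarily large. The ratio $F_{LO}/\alpha^2$ is unbounded for the gates built from \eqref{Wlo}. The ratio $F_{LOCC}/F_{LO}$ is unbounded for those built from \eqref{Wlocc}, by \eqref{local}. The ratio $\alpha_S^2/F_{PPT}$ is unbounded for those built from $\Pi\otimes\Pi$, by \eqref{main}.

\section{Separable random unitaries}
\label{sru}

We now ask how small $\alpha$ can be. The Hilbert--Schmidt distance $K_D$ of $U$ from the product unitaries \cite{Nielsen} is given by $K_D^2=2d^2(1-\alpha)$. The conjecture of Ref.~\cite{BRRL} is that $\max_UK_D=\sqrt{2d^2-2d}$, the value for the swap $S$. This is equivalent to $\alpha\ge1/d$ for all gates. We will prove that, for every $d\ge3$, there are gates arbitrarily close to $S$ with
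\begin{equation}\label{counter}
\alpha<\frac1d .
\end{equation}
The proof perturbs $S$ in a direction that leaves only a few families of product unitaries optimal to second order. A second perturbation then lowers the overlap on all these families at once. Four small positive parameters $\eta,\kappa,\delta,\epsilon$ appear, and they are fixed in this order.

\emph{Expansion around the swap.} For $E=\sum_ia_i\otimes b_i$ let $T_E(u)=\sum_ia_iub_i$, so that $\Tr[SE(u\otimes v)]=\Tr[T_E(u)v]$. Take $U^\dagger=Se^{i\epsilon G}$ with $G=\sum_ia_i\otimes b_i$ Hermitian. Maximizing over the unitary $v$ gives
\begin{equation}
d^2\alpha=\max_{u\in\mathrm U(d)}\|T_{e^{i\epsilon G}}(u)\|_1 .
\end{equation}
For a small matrix $Q$,
\[
\|\Id+Q\|_1=d+\re\Tr Q+\tfrac12\Tr Q^\dagger Q-\tfrac18\Tr(Q+Q^\dagger)^2+O(\|Q\|^3).
\]
The maps $T_G$ and $T_{G^2}$ are self-adjoint for the Hilbert--Schmidt product. With $Y=u^\dagger T_G(u)$ we therefore find, uniformly in $u$,
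\begin{align}
\|T_{e^{i\epsilon G}}(u)\|_1&=d+\tfrac12\epsilon^2f_G(u)+O(\epsilon^3),\\
f_G(u)&=\Tr[u^\dagger\Delta_G(u)]-\tfrac14\|Y-Y^\dagger\|_2^2,\\
\Delta_G(u)&=T_G(T_G(u))-T_{G^2}(u)=-\tfrac12\sum_{i,j}[a_i,a_j]\,u\,[b_i,b_j].\label{Delta}
\end{align}
It is thus enough to find $G$ with $f_G<0$ on all of $\mathrm U(d)$.

\emph{Choice of the generator.} Let $P$ project onto the first two basis vectors, and regard $2\times2$ matrices as supported on its range. Let $x_j\in\mathbb C^2$ consist of the first two entries of the $j$th column of $u$, so that $\sum_jx_jx_j^\dagger=\Id$. With the Pauli matrices $X$ and $Z$, define
\begin{equation}
A_j=j\Id+B_j,\qquad B_j=\eta\,(jZ+j^nX),\qquad j=1,\dots,d,
\end{equation}
where $n=2$ if $d\ne4$ and $n=3$ if $d=4$. For small $\eta$ we have $A_1<\dots<A_d$, and each difference $A_j-A_k$ with $j\neq k$ has distinct eigenvalues.

Let $\gamma$ be a real antisymmetric $d\times d$ matrix with nonzero off-diagonal entries. For $d=4$ we take $\gamma_{jk}=\mathrm{sgn}(j-k)$. For $d\neq4$ we require $\sum_l\gamma_{lj}\gamma_{lk}\ne0$ for all $j\ne k$, which holds for generic $\gamma$. We set $G=G_0+\delta G_1$, with
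\begin{equation}
G_0=\sum_jA_j\otimes\ket j\bra j-i\kappa P\otimes\gamma,\qquad
G_1=\sum_{j\ne k}g_{jk}\otimes\ket k\bra j ,
\end{equation}
where the $g_{jk}=g_{kj}^\dagger$ are $2\times2$ matrices.

Any two terms of $G_0$ commute in at least one tensor factor, so $\Delta_{G_0}=0$. Since $P$ also commutes with the $g_{jk}$, Eq.~\eqref{Delta} gives $\Tr[u^\dagger\Delta_G(u)]=\delta\,h(u)+O(\delta^2)$, where
\begin{equation}\label{h}
h(u)=\sum_{j<k}\re\,x_j^\dagger H_{jk}x_k,\qquad H_{jk}=2[A_j-A_k,g_{jk}].
\end{equation}
By choosing $g_{jk}$ we can make $H_{jk}$ any complex matrix with zero diagonal in the eigenbasis of $A_j-A_k$.

Call $u$ critical if $u^\dagger T_{G_0}(u)$ is Hermitian. Suppose that $h<0$ at every critical $u$. By compactness, $h<-c$ on an open neighborhood of the critical set for some $c>0$, and there $f_G\le-c\delta+O(\delta^2)$. Outside this neighborhood $f_G\le-c'+O(\delta)$ for some $c'>0$. So $f_G<0$ everywhere for small $\delta$. It remains to make $h$ negative on the critical set.

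\emph{The critical set.} If $u$ is critical, then $\Lambda=T_{G_0}(u)u^\dagger$ is Hermitian and its last $d-2$ rows vanish. It is therefore a Hermitian $2\times2$ matrix, and
\begin{equation}\label{crit}
(\Lambda-A_j)x_j=i\kappa\sum_l\gamma_{jl}x_l\qquad(j=1,\dots,d).
\end{equation}

Consider first $\kappa=0$. Both ordered eigenvalues of $\Lambda-A_j$ decrease strictly with $j$, so at most two of these matrices are singular. Hence exactly two columns $x_j,x_k$, with $j<k$, are nonzero, and they are orthonormal. Equation~\eqref{crit} gives $x_j^\dagger(A_j-A_k)x_k=0$. Up to a global phase, which does not affect $h$,
\begin{equation}\label{circle}
x_j=e,\qquad x_k=zf,\qquad|z|=1,\qquad\Lambda=\Lambda_0\equiv A_jee^T+A_kff^T .
\end{equation}
Here $e$ is a real unit eigenvector of $A_j-A_k$, and $f$ is $e$ rotated by $\pi/2$. Each pair $j<k$ thus contributes two circles of solutions, one for each eigenvector.

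By compactness, for small $\kappa$ every solution of \eqref{crit} is close to one of these circles. We fix the circle, and from now on $l$ and $l'$ run over the indices other than $j$ and $k$. The matrices $\Lambda_0-A_l$ are real, symmetric and invertible. In the basis $e,f$ we write
\begin{equation}
R_l=(\Lambda_0-A_l)^{-1}=\begin{pmatrix}p_l&q_l\\q_l&t_l\end{pmatrix}.
\end{equation}
We also put
\begin{equation}
w_l=\gamma_{lj}\gamma_{lk},\qquad\bar q=\frac{\sum_lw_lq_l^2}{\sum_lw_lq_l}.
\end{equation}
The denominator is nonzero for small $\eta$, as will be checked in the last step.

Equation~\eqref{crit} gives $x_l=O(\kappa)$, so $x_j$ and $x_k$ are orthonormal up to $O(\kappa^2)$. Write $\Gamma_{ab}=x_a^\dagger x_b$. The equations for $j$ and $k$ imply
\[
x_j^\dagger(A_j-A_k)x_k=i\kappa\gamma_{jk}(\Gamma_{kk}-\Gamma_{jj})+O(\kappa^2)=O(\kappa^2).
\]
As $A_j-A_k$ is nondegenerate, we can fix the global phase so that $x_j=e+O(\kappa^2)$ and $x_k=zf+O(\kappa^2)$ with $|z|=1$. The same two equations then give
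\[
\Lambda=\Lambda_0+i\kappa\gamma_{jk}(zfe^T-\bar zef^T)+O(\kappa^2).
\]
Solving for the remaining columns, we obtain
\begin{align}
x_l&=i\kappa y_l+\kappa^2y_l'+O(\kappa^3),\qquad y_l=R_l(\gamma_{lj}e+\gamma_{lk}zf),\label{xl}\\
y_l'&=\gamma_{jk}R_l(zfe^T-\bar zef^T)y_l-R_l\sum_{l'}\gamma_{ll'}y_{l'} .\label{xl2}
\end{align}
The matrix $\Gamma$ is a projector, and the $(j,k)$ entry of $\Gamma^2=\Gamma$ gives $\Gamma_{jk}=-\sum_l\Gamma_{jl}\Gamma_{lk}+O(\kappa^4)$.

The phase $z$ is fixed by the reality of $x_j^\dagger(\Lambda-A_j)x_j$, which by \eqref{crit} means
\begin{equation}\label{current}
\gamma_{jk}\re\Gamma_{jk}+\sum_l\gamma_{jl}\re\Gamma_{jl}=0 .
\end{equation}
The term of first order in \eqref{current} is $\kappa\,\im z\sum_lw_lq_l$. Hence $z=\xi+O(\kappa)$ with $\xi=\pm1$, and we may put $z=\xi$ in the terms of second order. Any function of $\xi$ has the form $a+\xi b$, and we call $a$ its even part. The coefficient of $\kappa^2$ in \eqref{current} has three contributions. That of $\Gamma_{jk}$ is $-\gamma_{jk}\xi\sum_l(e^Ty_l)(f^Ty_l)$, with even part
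\[
-\gamma_{jk}\sum_lw_l(q_l^2+p_lt_l).
\]
The first term of \eqref{xl2} contributes
\[
-\gamma_{jk}\sum_lw_l(q_l^2-p_lt_l).
\]
The second term of \eqref{xl2} has even part $\sum_{l,l'}\gamma_{lj}\gamma_{ll'}\gamma_{l'j}\,e^TR_lR_{l'}e$, which vanishes because the summand is antisymmetric in $l,l'$. Altogether,
\begin{equation}\label{phase}
\im z=\kappa\,(2\gamma_{jk}\bar q+\xi\beta)+O(\kappa^2),
\end{equation}
where the real number $\beta$ depends only on the circle.

\emph{Choice of the second perturbation.} Let $J=ef^T-fe^T$, which is the same matrix for all circles. For $a\ne b$ define
\begin{equation}
L_{ab}=(a-b)\,J(B_a-B_b).
\end{equation}
This matrix is real and symmetric, equals $L_{ba}$, and has zero diagonal in the eigenbasis of $A_a-A_b$. In \eqref{h} we may therefore choose
\begin{equation}
h=\theta h_0+\kappa\sum_{a<b}\re\,x_a^\dagger N_{ab}x_b,\qquad
h_0=\sum_{a<b}\frac{\im\,x_a^\dagger L_{ab}x_b}{\gamma_{ab}} .
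\end{equation}
Here $\theta=\pm1$, and the $N_{ab}$ are real matrices, also with zero diagonal in that eigenbasis. Each summand of $h_0$ is unchanged when $a$ and $b$ are exchanged.

By \eqref{xl} and \eqref{phase}, at the critical points near our circle we have $h_0=\kappa(\mathcal E+\xi\mathcal O)+O(\kappa^2)$. The real numbers $\mathcal E$ and $\mathcal O$ depend only on the circle, and
\begin{equation}\label{even}
\mathcal E=2\bar q\;e^TL_{jk}f-\sum_l\big(e^TL_{jl}R_le+f^TL_{kl}R_lf\big).
\end{equation}
The sum involving the $N_{ab}$ equals $\kappa\xi\,e^TN_{jk}f+O(\kappa^2)$. The two circles of the pair $j,k$ involve the two different off-diagonal entries of $N_{jk}$. We can thus impose $e^TN_{jk}f=-\theta\mathcal O$ on all circles simultaneously, which leaves
\begin{equation}\label{hfinal}
h=\kappa\,\theta\,\mathcal E+O(\kappa^2).
\end{equation}
The proof is complete if $\mathcal E$ is nonzero and has the same sign on all circles.

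\emph{The sign of $\mathcal E$.} In the basis $e,f$ write
\[
B_a=\begin{pmatrix}s_a&m_a\\m_a&-s_a\end{pmatrix},\qquad
R_l^{-1}=\begin{pmatrix}j-l+s_j-s_l&m_j-m_l\\m_j-m_l&k-l-s_k+s_l\end{pmatrix},
\]
where $m_j=m_k$ by the choice of $e$. Inverting the second matrix, and using $e^TJ=f^T$ and $f^TJ=-e^T$, we find
\begin{align*}
e^TL_{jk}f&=-(j-k)(s_j-s_k),\\
e^TL_{jl}R_le&=-q_l(j-l)(k-l+s_j-s_k),\\
f^TL_{kl}R_lf&=q_l(k-l)(j-l+s_j-s_k).
\end{align*}
Equation~\eqref{even} becomes
\begin{equation}
\mathcal E=(j-k)(s_j-s_k)\Big(\sum_lq_l-2\bar q\Big).
\end{equation}

The points $(s_a,m_a)$ are obtained from $\eta(a,a^n)$ by a common rotation of the plane, which preserves oriented areas. Since $m_j=m_k$, this gives
\[
(s_j-s_k)(m_j-m_l)=\eta^2(k-j)(l-j)(l-k)\,c_l .
\]
Here $c_l$ is the second divided difference of $a^n$ at $j,k,l$, so $c_l=1$ for $n=2$ and $c_l=j+k+l$ for $n=3$. Moreover $q_l=-(m_j-m_l)\det R_l$ and $\det R_l^{-1}=(j-l)(k-l)+O(\eta)$. Therefore
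\begin{equation}\label{ql}
(j-k)(s_j-s_k)\,q_l=\eta^2(j-k)^2\,[c_l+O(\eta)] .
\end{equation}

We have $\sum_lw_lc_l\ne0$. For $d\neq4$ this is our condition on $\gamma$. For $d=4$ it holds because $w_l=\pm1$ and the two $c_l$ are distinct and positive. By \eqref{ql}, $\sum_lw_lq_l\ne0$ for small $\eta$, as was assumed above, and
\begin{equation}
\mathcal E=\eta^2(j-k)^2\Big[\sum_lc_l-2\,\frac{\sum_lw_lc_l^2}{\sum_lw_lc_l}+O(\eta)\Big].
\end{equation}
For $d\ne4$ the bracket tends to $d-4$ on every circle. For $d=4$, let $c$ and $c'$ be the two values of $c_l$. The bracket tends to $-(c-c')^2/(c+c')$ if the two $w_l$ are equal, and to $-(c+c')$ otherwise.

Thus, for small $\eta$, $\mathcal E$ is negative on all circles if $d=3,4$, and positive on all circles if $d\ge5$. We take $\theta=1$ in the first case and $\theta=-1$ in the second. Equation~\eqref{hfinal} then gives $h<0$ on the critical set for small $\kappa$, which proves \eqref{counter}.

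When $d$ is a prime power, every dual-unitary gate has $\alpha=1/d$ \cite{BRRL,SBZ}. Our gates are then strictly farther from the product unitaries than all dual unitaries. The companion conjecture of Ref.~\cite{BRRL}, that every gate maps some maximally entangled state to another one, is not affected.

Finally, these gates give a gap between trace preserving classes. The depolarizing channel with entanglement fidelity $1/d$ has a separable Choi state \cite{HH}, so it can be realized by measuring and preparing \cite{HSR}. Use it to send system A to the other party, apply $U$ there, and use it again to send A back. The resulting LOCC channel is $d^{-2}$ times the gate plus a completely positive map. Hence $F_{LOCC}\ge1/d^2$ for every $U$, and the gates \eqref{counter} satisfy
\begin{equation}
F_{SRU}<\frac1{d^2}\le F_{LOCC}.
\end{equation}
Since \eqref{chain} collapses for qubits, gates with $F_{SRU}<F_{LOCC}$ exist if and only if $d\ge3$.

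\section{Conclusion}
\label{conc}

We have shown that the SRU coefficient $\alpha$ controls the other separability thresholds, independently of the dimension. The optimal exponents are $8/5$ for local channels, $4/3$ for LOCC, separable and PPT channels, and $1$ for separable maps, to be compared with $2$ for SRUs themselves. All these witnesses require the same measurement, namely the fidelity with $U$. A witness that takes trace preservation into account can therefore work at a fidelity smaller by an unbounded factor than one based on $\alpha_S$, at no extra experimental cost. For $Z_3$ the SRU witness already excludes all PPT channels, whereas for other gates LOCC channels surpass the SRU threshold in every dimension above two.

We have also found that $1/(2d)\le\min_U\alpha<1/d$ for all $d\ge3$, contrary to the conjectured value $1/d$. Our construction is perturbative and does not determine this minimum. The best constants in \eqref{main} and \eqref{local} also remain open.

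\end{document}
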